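# Global well-posedness of a viscoelastic brain tumour model with quadratic and polynomial damage sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavalleri, Colli, Miranville and Rocca proved well-posedness of a brain tumour model whose damage source is globally Lipschitz in the strain, and left the physically standard quadratic source open. We prove global existence and uniqueness for large data, in two and three dimensions, for sources of any polynomial growth that satisfy a one-sided bound. The physical quadratic source satisfies this bound, and the viscosity may depend on the damage. The proof rests on a lemma about the scales and times at which a bounded subsolution of the heat equation can oscillate.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\in\{2,3\}$, be a bounded $C^2$ domain with boundary $\Gamma$, and let $Q=\Omega\times(0,T)$ with $T<\infty$ arbitrary. The unknowns are the displacement $u$ and the triple $y=(\varphi,\sigma,z)$ of tumour density, lactate and damage. They solve

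$$
\begin{aligned}
&\varphi_t-\Delta\varphi=P(\sigma,z)\varphi(1-\varphi/N)-g(\sigma,z)\varphi,\\
&\sigma_t-\Delta\sigma+\frac{k_1(\varphi,z)\sigma}{k_2(\varphi,z)+\sigma}=J(\varphi,z),\\
&-\operatorname{div}\big[\mathcal A(y)\varepsilon(u_t)+\mathcal B(y)\varepsilon(u)\big]=f,\\
&z_t-\Delta z+\beta(z)\ni h:=w-\pi(z)-\Psi(x,y,\varepsilon(u)).
\end{aligned}\tag{1.1}
$$

The boundary conditions are $\partial_\nu\varphi=\partial_\nu z=0$, $\partial_\nu\sigma=\sigma_\Gamma-\sigma$ and $u=0$. The initial data are $(y_0,u_0)$.

**Previous results.** The model was introduced in [1], with $\Psi=\Psi(x,\varphi,\varepsilon(u))$ globally Lipschitz. That paper proves global existence. It proves uniqueness and stability when, in addition, the reaction coefficients are Lipschitz, $\varphi_0,z_0,u_0\in H^2$, $\beta^0(z_0)\in L^2$ and $w\in H^1(0,T;L^2)$. The authors note that $\Psi$ is normally quadratic in the strain and state that they cannot handle this case. The sequel [2] assumes constant viscosity and bounded $\Psi$.

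For related models, Cavalleri [3] obtains global weak solutions of a Cahn–Hilliard tumour system with damage. Farshbaf-Shaker and Heinemann [4] obtain global strong well-posedness of a viscoelastic damage system in two dimensions. In three dimensions, with a quadratic source and damage-dependent viscosity, Lasarzik, Rocca and Rossi [5] obtain global weak solutions, local strong solutions and weak–strong uniqueness. Other global results replace $\Delta z$ by a regularising operator such as a $p$-Laplacian; see the introduction of [5]. The models in [3–5] involve inertia or irreversibility, so they are not special cases of (1.1).

**What is new.**

1. We prove global well-posedness of (1.1) for sources of any polynomial growth, under the one-sided condition (S) below. This includes $\Psi=\frac12\partial_z\mathcal B(y)\varepsilon(u):\varepsilon(u)$ with $\partial_z\mathcal B\ge0$, which says that damage softens the tissue. To our knowledge, this is the first large-data global regularity and uniqueness theorem in three dimensions that combines a quadratic source, damage-dependent viscosity and the ordinary Laplacian.
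2. For at most quadratic growth, uniqueness holds among all weak solutions.
3. The datum $y_0$ need only be bounded. Even for Lipschitz $\Psi$, this removes the extra regularity of the data that [1] requires for uniqueness.
4. Global weak solutions exist for every source of quadratic growth, with no sign condition.

**Idea of the proof.** The energy estimate puts a quadratic source only in $L^\infty(0,T;L^1)$. This does not make $z$ continuous, so $L^p$ theory for the elasticity system is unavailable. However, $z$ is essentially a bounded subsolution of the heat equation. We show that at a fixed point such a function oscillates at only boundedly many scales, except on very sparse sets of times. When the radius shrinks by a factor $\theta$, an exceptional time costs a factor $\theta^{-n/2}$ in the strain rate, but such times have density $O(\theta^2)$. The strain is the time integral of the strain rate and $n/2<2$, so the loss is harmless.

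Counting bad scales with a monotone quantity is an idea familiar from quantitative stratification [6]. The freezing of coefficients is Campanato's method.

## 2. Results

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$ and $L^s(X)$ for $L^s(0,T;X)$. The following hypotheses hold throughout.

**(H1)** The functions $P,g,k_1,k_2,J$ are continuous, bounded and nonnegative, with $\inf k_2>0$, and $N>0$. The function $\pi$ is Lipschitz, $w\in L^\infty(L^2)$, and $0\le\sigma_\Gamma\le M_0$. We have $\beta=\partial\hat\beta$, where $\hat\beta$ is proper, convex and lower semicontinuous, and its domain has closure $[a_-,a_+]\subset[0,1]$. We assume $a_-<a_+$, since otherwise $z$ is constant.

Put $\mathcal K=[0,N]\times[0,M_0+T\sup J]\times[0,1]$.

**(H2)** $\mathcal A(y)$ and $\mathcal B(y)$ are linear maps on symmetric matrices, Lipschitz in $y\in\mathcal K$. The map $\mathcal A(y)$ is self-adjoint, and $\lambda|e|^2\le \mathcal A(y)e:e\le\lambda^{-1}|e|^2$ for some $\lambda>0$.

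**(H3)** $\Psi$ is a Carathéodory function with $|\Psi(x,y,e)|\le\psi_0(x)+C|e|^m$ for $y\in\mathcal K$, where $m\ge1$ and $\psi_0\in L^2$.

**(H4)** The datum $y_0$ is measurable, with values in $[0,N]\times[0,M_0]\times[a_-,a_+]$. Also $u_0\in H^1_0$, and $f=-\operatorname{div}F$ with $F\in L^\infty(L^2)$.

A *weak solution* is a pair $(y,u)$ such that:

- $y\in C([0,T];L^2)\cap L^2(H^1)$ takes values in $\mathcal K$, $\ \varphi,\sigma\in H^1((H^1)')$, and $u\in W^{1,\infty}(H^1_0)$;
- the initial conditions hold, and the first three equations hold in the usual variational form;
- $h\in L^1(Q)$, and there is $\xi\in L^1(Q)$ with $\xi\in\beta(z)$ a.e. and
$$z(t)=S(t)z_0+\int_0^tS(t-s)(h-\xi)(s)\,ds,$$
where $S$ is the Neumann heat semigroup.

Solutions in the sense of [1] are weak solutions. We use three further conditions.

**(H$_p$)** $2\le p<\infty$, $\ p>mn/2$, $\ u_0\in W_0^{1,p}$ and $F\in L^\infty(L^{\max(p,6)})$.

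**(S)** Either $\Psi(x,y,e)\ge-\psi_0(x)-C|e|^{4/n}$, or $\mathcal A$ does not depend on $z$.

**(L)** $P,g,k_1,k_2,J$ are Lipschitz and, with $E=1+|e_1|+|e_2|$,
$$|\Psi(x,y_1,e_1)-\Psi(x,y_2,e_2)|\le CE^m|y_1-y_2|+CE^{m-1}|e_1-e_2|.$$

For $p\le6$, every $f\in L^\infty(L^2)$ is allowed in (H$_p$). Condition (S) is automatic if $m\le4/n$. In particular it holds in the setting of [1], and for every quadratic source when $n=2$.

Call a weak solution *regular* if $\nabla u\in L^\infty(L^p)$. Put $\kappa=\frac n4-\frac n{2p}\in[0,\frac34)$.

**Theorem 1.** *Assume (H$_p$) and (S).*

*(a) A regular solution exists on $[0,T]$.*

*(b) If $m\le2$, every weak solution is regular.*

*(c) Every regular solution satisfies $y\in C(\overline\Omega\times(0,T])$, $u\in C([0,T];W^{1,p}_0)$ and, for a.e. $t$,*
$$\|\nabla u(t)\|_p+t^\kappa\|\nabla u_t(t)\|_p\le C.$$

*(d) Under (L), the regular solution is unique. If hats denote differences of two regular solutions and of their data, then*
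$$t^{n/2p}\|\hat y(t)\|_\infty+\|\nabla\hat u(t)\|_p+t^{n/4}\|\nabla\hat u_t(t)\|_p\le CD,$$
*where* $D=\|\hat y_0\|_p+\|\nabla\hat u_0\|_p+\|\hat F\|_{L^\infty(L^p)}+\|\hat w\|_{L^\infty(L^2)}+\|\hat\sigma_\Gamma\|_{L^\infty}$.

*The constants depend only on $\Omega$, $T$, the structural hypotheses and bounds for the data.*

**Theorem 2.** *If $m\le2$, a weak solution exists under (H1)–(H4) alone.*

For smoother data we recover the solution classes and the stability estimate of [1].

**Corollary 3.** *Assume (H$_p$) and (S).*

*(i) Suppose $p\ge2m$, $\varphi_0,z_0\in H^1$ and $\hat\beta(z_0)\in L^1$. Then regular solutions satisfy $\varphi,z\in H^1(L^2)\cap L^\infty(H^1)\cap L^2(H^2)$ and $\xi\in L^2(Q)$.*

*(ii) Suppose $m=2$, $p=6$, (L) holds, and $\mathcal A,\mathcal B,\Psi$ do not depend on $\sigma$. Let $f\in L^\infty(L^2)$, $w\in H^1(L^2)$, $u_0,\varphi_0,z_0\in H^2$, $\partial_\nu\varphi_0=\partial_\nu z_0=0$ and $\beta^0(z_0)\in L^2$, where $\beta^0$ is the minimal section. Then*
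$$\varphi,z\in H^1(H^1)\cap L^\infty(H^2),\qquad \xi\in L^\infty(L^2),\qquad u\in W^{1,\infty}(H^2),$$
*and two such solutions satisfy*
$$\|\hat y\|_{L^\infty(L^2)\cap L^2(H^1)}+\|\hat u\|_{H^1(H_0^1)}\le C\big(\|\hat y_0\|_2+\|\nabla\hat u_0\|_2+\|\hat f\|_{L^2(Q)}+\|\hat w\|_{L^2(Q)}+\|\hat\sigma_\Gamma\|_{L^2(L^2(\Gamma))}\big).$$

We do not claim uniqueness when (S) fails. For $m>2$ we claim it only among regular solutions.

## 3. Linear tools

For $x\in\Omega$ put $\Omega_r(x)=\Omega\cap B_r(x)$, so that $|\Omega_r(x)|\simeq r^n$ for $r\le2$. Define

$$[v]_{q;x,r}=\Big(r^{-n}\int_{\Omega_r(x)}|v|^q\Big)^{1/q},\qquad [v]_{x,r}=[v]_{2;x,r},$$

$$\operatorname{osc}(v;x,r)=|\Omega_r(x)|^{-2}\iint_{\Omega_r(x)^2}|v(x')-v(x'')|\,dx'dx''.$$

Fubini's theorem and interpolation between $L^2$ and $L^\infty$ give, for $p\ge 2$,

$$\big\|[v]_{p;\cdot,r}\big\|_p\simeq\|v\|_p,\qquad \big\|[v]_{\cdot,r}\big\|_p\le Cr^{-2\kappa}\|v\|_2.\tag{3.1}$$

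### 3.1. The heat semigroup

We have $S(t)1=1$. The Neumann heat kernel $G$ satisfies Gaussian bounds and is Hölder continuous [7, Ch. 3]. Thus, for some $\alpha>0$ and all $0<t\le T+1$,

$$ct^{-n/2}\mathbf 1_{\{|x-x'|\le\sqrt t\}}\le G(t,x,x')\le Ct^{-n/2}e^{-c|x-x'|^2/t},\tag{3.2}$$

$$|S(t)v(x)-S(t)v(x')|\le C\big(|x-x'|/\sqrt t\big)^\alpha\|v\|_\infty.\tag{3.3}$$

In particular, $\|S(t)v\|_\infty\le Ct^{-n/2q}\|v\|_q$.

Duhamel's formula for $\sigma$ contains the boundary term $\int_0^tS_\Gamma(t-s)(\sigma_\Gamma-\sigma)(s)\,ds$, where $S_\Gamma(t)b=\int_\Gamma G(t,\cdot,x')b(x')\,dS(x')$. By (3.2),
$$\|S_\Gamma(t)b\|_\infty\le Ct^{-1/2}\|b\|_{L^\infty(\Gamma)}.$$

We also use Kato's inequality. If $v(t)=S(t)v_0+\int_0^tS(t-s)b(s)\,ds$ with $v_0\in L^1$ and $b\in L^1(Q)$, then

$$v^+(t)\le S(t-s)v^+(s)+\int_s^tS(t-t')\big(b\mathbf 1_{\{v>0\}}\big)(t')\,dt'.\tag{3.4}$$

To obtain it, apply the chain rule to a smooth convex approximation of $v^+$ for smooth data, pass to $L^1$ data, and then remove the approximation.

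### 3.2. The elasticity system

Let $A(x)$ be a measurable self-adjoint tensor field with the ellipticity bounds of (H2). For $H\in L^2$, Korn's inequality gives a unique $v=T_AH\in H^1_0$ such that

$$\int_\Omega A\varepsilon(v):\nabla\zeta=\int_\Omega H:\nabla\zeta\tag{3.5}$$

for all $\zeta\in H^1_0$. The estimate

$$\|\nabla T_AH\|_q\le C_q\|H\|_q\tag{3.6}$$

is known in two cases:

- for constant $A$ and all $2\le q<\infty$ [8, Ch. 6], [9];
- for measurable $A$ and $2\le q\le q_0$, where $q_0=q_0(\Omega,\lambda)\in(2,6]$. This is Meyers' estimate for elasticity [10].

By a Neumann series, (3.6) also holds if $A$ is uniformly close to a constant tensor. The constants are uniform because the admissible constant tensors form a compact set. We need the standard local version.

**Lemma 4.** *For $2\le q<\infty$ there is $\delta_q>0$ with the following property. Let $r\le1$, and let $v\in H^1_0(\Omega)$ satisfy (3.5) for all $\zeta\in H_0^1(\Omega_{2r}(x))$. Suppose that $q\le q_0$, or that $|A-\bar A|\le\delta_q$ on $\Omega_{2r}(x)$ for an admissible constant tensor $\bar A$. Then*
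$$[\nabla v]_{q;x,r}\le C_q\big([\nabla v]_{x,2r}+[H]_{q;x,2r}\big).$$

*Proof.* Let $q>2$. In the second case, replace $A$ by $\bar A$ outside $\Omega_{2r}(x)$. In both cases (3.6) then holds for the exponents $\min(q,6)$ and $q$.

Extend $v$ by zero. Let $c$ be its mean on $B_{3r/2}(x)$ if this ball lies in $\Omega$, and let $c=0$ otherwise. In the latter case $v$ vanishes on a fixed fraction of $B_{2r}(x)$. So Poincaré's inequality applies to $v-c$ on $B_{2r}(x)$ in both cases.

For a cutoff $\chi$ supported in $B_{3r/2}(x)$, the function $\chi(v-c)\in H_0^1(\Omega)$ solves (3.5) with right-hand side
$$\int\big[\chi H+A\operatorname{sym}((v-c)\otimes\nabla\chi)\big]:\nabla\zeta+\int(H-A\varepsilon(v)):(\zeta\otimes\nabla\chi).$$
For $b>2$, Sobolev's inequality bounds the $W^{-1,b}$ norm of the last functional by
$$Cr^{-1}\|H-A\varepsilon(v)\|_{L^a(\Omega\cap\operatorname{supp}\chi)},\qquad 1/a=1/b+1/n.$$
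Apply (3.6) with $b=\min(q,6)$, for which $a\le2$, and bound $v-c$ by the Sobolev–Poincaré inequality. If $q>6$, repeat with a smaller cutoff and $b=q$, using $a<6$ and $W^{1,6}\subset L^\infty$. ∎

**Lemma 5.** *Let $\gamma>0$ and $\mu=\frac12-\frac1{q_0}$. There is $C_1=C_1(\gamma,\lambda,\Omega)$ such that, for $v=T_AH$, $r\le1$ and $\theta\le\frac14$,*
$$[\nabla v]_{x,\theta r}\le C_1\big(\theta^{-\gamma/2}+\theta^{-n/2}\operatorname{osc}(A;x,r)^\mu\big)[\nabla v]_{x,r}+C_1\theta^{-n/2}[H]_{x,r}.$$

*Proof.* Put $v_1=T_A(H\mathbf 1_{\Omega_r(x)})$ and $v_2=v-v_1$. Then $r^{-n/2}\|\nabla v_1\|_2\le C[H]_{x,r}$. The function $v_2$ solves the homogeneous system in $\Omega_r(x)$, so Lemma 4 gives $[\nabla v_2]_{q_0;x,r/2}\le C[\nabla v_2]_{x,r}$.

Let $\bar A$ be the mean of $A$ on $\Omega_r(x)$, and put
$$v_3=T_{\bar A}\big(\mathbf 1_{\Omega_{r/2}(x)}(\bar A-A)\varepsilon(v_2)\big).$$
By Hölder's inequality and the boundedness of $A$,
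$$r^{-n/2}\|\nabla v_3\|_2\le C\operatorname{osc}(A;x,r)^\mu[\nabla v_2]_{x,r}.$$

Finally, $v_4=v_2-v_3$ solves the homogeneous system with coefficient $\bar A$ in $\Omega_{r/2}(x)$. Lemma 4 with $q=\max(2,2n/\gamma)$ gives
$$[\nabla v_4]_{x,\theta r}\le C\theta^{-n/q}[\nabla v_4]_{q;x,r/4}\le C\theta^{-n/q}[\nabla v_2]_{x,r}.$$
Add the estimates for $v_1,v_3,v_4$ and use $[\nabla v_2]_{x,r}\le[\nabla v]_{x,r}+C[H]_{x,r}$. ∎

### 3.3. The momentum balance as an ODE

For measurable coefficients $A(x,t)$ as above and bounded measurable $B(x,t)$, the momentum balance reads

$$u_t=T_{A(t)}\big(F(t)-B(t)\varepsilon(u)\big),\qquad u(0)=u_0.\tag{3.7}$$

This linear ODE has a unique solution in $W^{1,\infty}(H^1_0)$, and

$$\|\nabla u(t)\|_2+\|\nabla u_t(t)\|_2\le C.\tag{3.8}$$

Suppose that $u_0\in W_0^{1,q}$, $F\in L^\infty(L^q)$, and (3.6) holds for $A(t)$ with a constant $\ell(t)\in L^1(0,T)$. Then the Picard iteration also converges in $C([0,T];W_0^{1,q})$. Hence $u$ belongs to that space, with a bound depending only on $\|\ell\|_{L^1}$, $\|B\|_{L^\infty}$ and the data.

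## 4. Oscillation of bounded subcaloric functions

Call a family $Z(t)\in L^\infty(\Omega)$, $0\le t\le T$, *subcaloric* if $Z(t)\le S(t-s)Z(s)$ whenever $s<t$.

Fix $\theta\le\frac14$ with $\theta^{-2}\in\mathbb N$, and put $r_k=\theta^k$. Let $\mathcal D_k$ be the family of intervals $[ir_k^2,(i+1)r_k^2)$, $i\in\mathbb Z$. Each interval of $\mathcal D_{k-1}$ is the union of $\theta^{-2}$ intervals of $\mathcal D_k$.

**Lemma 6.** *Let $Z$ be subcaloric with $|Z|\le K$, and let $\delta>0$ and $x\in\Omega$. There are sets $E_k$, $k\ge1$, such that:*

1. *$E_k$ is a union of intervals of $\mathcal D_k$, with at most two in each interval of $\mathcal D_{k-1}$;*
2. *for every $t\in[0,T]$,*
$$\#\{k\ge1:\ \operatorname{osc}(Z(t);x,r_k)>\delta,\ t\notin E_k\}\le N_*,$$
*where $N_*$ depends only on $K,\delta,\theta,\Omega$.*

*Proof.* Set $Z(t)=K$ for $t<0$. The extended family is still subcaloric. For $s<t\le T$ define
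$$\Phi(s,t)=(S(t-s)Z(s))(x),\qquad R(s,t)=S(t-s)Z(s)-Z(t)\ge0.$$
For $s<t<t'$ we have

$$\Phi(s,t')-\Phi(t,t')=\int_\Omega G(t'-t,x,x')R(s,t)(x')\,dx'\ge0.\tag{4.1}$$

Thus $\Phi(\cdot,t')$ is nonincreasing, with values in $[-K,K]$.

By (3.3), we can choose an integer $L\ge1$, depending on $K,\delta,\theta,\Omega$, such that

$$\operatorname{osc}\big(S(r_{k-L}^2)v;x,r_k\big)\le\delta/2\qquad\text{whenever }k>L,\ |v|\le K.\tag{4.2}$$

For $k>L$ put
$$d_k(t)=\Phi(t-r_{k-L-1}^2,t)-\Phi(t-r_k^2,t)\ge0.$$
Telescoping gives

$$\sum_{k>L}d_k(t)\le2K(L+1).\tag{4.3}$$

Call $t\in[0,T]$ *$k$-bad* if $\operatorname{osc}(Z(t);x,r_k)>\delta$. We claim that there is $c_*=c(\Omega)\theta^n\delta>0$ such that, for $k>L$ and $t'\le T$,

$$t\text{ is }k\text{-bad and }r_k^2\le t'-t\le r_{k-1}^2\quad\Longrightarrow\quad d_k(t')\ge c_*.\tag{4.4}$$

Indeed, let $s=t-r_{k-L}^2$. By (4.2), $\operatorname{osc}(R(s,t);x,r_k)>\delta/2$. Since $R(s,t)\ge0$, its mean on $\Omega_{r_k}(x)$ exceeds $\delta/4$. On that set, $G(t'-t,x,\cdot)\ge cr_{k-1}^{-n}$ by (3.2). Hence the quantity in (4.1) is at least $c_*$. Moreover,
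$$t'-r_{k-L-1}^2\le s<t\le t'-r_k^2.$$
The monotonicity of $\Phi(\cdot,t')$ now gives (4.4).

For $k>L$, let $E_k'$ be the set of $k$-bad times $t$ with $d_k(t)<c_*$. By (4.4), two points of $E_k'$ in the same interval of $\mathcal D_{k-1}$ are less than $r_k^2$ apart. Let $E_k$ be the union of the intervals of $\mathcal D_k$ that meet $E_k'$, and let $E_k=\emptyset$ for $k\le L$. Property 1 follows.

If $t$ is $k$-bad and $t\notin E_k$, then $k\le L$ or $d_k(t)\ge c_*$. By (4.3), property 2 holds with $N_*=L+2K(L+1)/c_*$. ∎

## 5. The main linear estimate

**Proposition 7.** *Let $u$ solve (3.7), with $p>2$, $u_0\in W_0^{1,p}$ and $F\in L^\infty(L^{\max(p,6)})$. Suppose that for every $\eta>0$ there are subcaloric $Z_1,\dots,Z_5$ with $|Z_i|\le K(\eta)$ and*

$$\operatorname{osc}(A(t);x,r)\le\eta+\sum_{i=1}^5\operatorname{osc}(Z_i(t);x,r)\quad\text{for all }x,r,t.\tag{5.1}$$

*Then for every $\gamma>0$ there is $W:\Omega\to[0,\infty]$ with $\|W\|_p\le C_\gamma$ such that*

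$$\sup_t\,[\nabla u(t)]_{x,r}+\int_0^T[\nabla u_t(t)]_{x,r}\,dt\le r^{-\gamma}W(x)\qquad(x\in\Omega,\ 0<r\le2).\tag{5.2}$$

*The constant $C_\gamma$ depends on $A$ only through $\lambda$ and $K(\cdot)$.*

*Proof.* **Parameters.** Put $\Lambda=4\theta^{-n/2}$. Choose $\theta$ as in Section 4, so small that
$$2C_1\theta^{\gamma/2}\le\tfrac14,\qquad 10\,\theta^2\Lambda^{6/5}\le1.$$
This is possible because $3n/5<2$. Next choose $\delta>0$ with $\theta^{-n/2}\delta^\mu\le\theta^{-\gamma/2}$, and take $\eta=\delta/2$.

Fix $x$. Put $b_k(t)=1$ if $\operatorname{osc}(A(t);x,r_k)>\delta$, and $b_k(t)=0$ otherwise. Apply Lemma 6 to each $Z_i$ with threshold $\delta/10$, and let $E_k$ be the union of the five resulting sets. It contains at most ten intervals of $\mathcal D_k$ in each interval of $\mathcal D_{k-1}$. For $1\le j\le k$,

$$\sum_{i=j}^{k-1}b_i(t)\le5N_*+\sum_{i=j}^{k-1}\mathbf 1_{E_i}(t).\tag{5.3}$$

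**An integrable weight.** The mean of $\Lambda^{\frac65\mathbf 1_{E_i}}$ on each interval of $\mathcal D_{i-1}$ is at most $1+10\theta^2\Lambda^{6/5}\le2$. The functions $\mathbf 1_{E_{i'}}$ with $i'<i$ are constant on such an interval. Integrating out the finest scale first gives
$$\int_0^T\prod_{i=j}^{k-1}\Lambda^{\frac65\mathbf 1_{E_i}(t)}\,dt\le(T+1)2^{k-j}.$$
Therefore

$$\omega_k(t):=\sum_{j=1}^k4^{j-k}\prod_{i=j}^{k-1}\Lambda^{\mathbf 1_{E_i}(t)}\quad\text{satisfies}\quad\|\omega_k\|_{L^{6/5}(0,T)}\le C,\tag{5.4}$$

uniformly in $k$ and $x$.

**Iteration over scales.** Write $\mathcal Mv(x)=\sup_{r\le1}[v]_{x,r}$. Fix $l\in\mathbb N$ and set
$$V_k(t)=r_k^\gamma[\nabla u_t(t)]_{x,r_k},\qquad Y(t)=\max_{1\le k\le l}r_k^\gamma[\nabla u(t)]_{x,r_k}.$$
The function $Y$ is finite and continuous. For $1\le k<l$,
$$V_{k+1}(t)\le\tfrac14\Lambda^{b_k(t)}V_k(t)+C\big(\mathcal MF(x,t)+Y(t)\big).$$
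If $b_k(t)=0$, this is Lemma 5 with $H=F-B\varepsilon(u)$. If $b_k(t)=1$, it follows from $\Omega_{r_{k+1}}(x)\subset\Omega_{r_k}(x)$.

By (3.8), $V_1\le C$. Iterating and using (5.3), we obtain
$$V_k(t)\le C\omega_k(t)\big(1+\mathcal MF(x,t)+Y(t)\big)\qquad(k\le l).$$
Hölder's inequality and (5.4) give

$$\int_0^tV_k\,ds\le C\Big(\int_0^t\big(1+\mathcal MF(x,s)+Y(s)\big)^6ds\Big)^{1/6}.\tag{5.5}$$

**Conclusion.** Put
$$W_0(x)=1+\mathcal M(\nabla u_0)(x)+\|\mathcal MF(x,\cdot)\|_{L^6(0,T)}.$$
Since $u(t)=u_0+\int_0^tu_t$, estimate (5.5) yields
$$Y(t)^6\le CW_0(x)^6+C\int_0^tY^6\,ds.$$
Gronwall's lemma gives $Y\le CW_0(x)$. Then (5.5) gives $\int_0^TV_k\le CW_0(x)$. The constants do not depend on $l$ or $x$.

This proves (5.2), with $W=CW_0$, for $r=r_k$. The other radii $r\le\theta$ follow by inclusion of balls, and the radii $r>\theta$ follow from (3.8).

Finally, $\mathcal M$ is bounded on $L^q$ for $q>2$ by the Hardy–Littlewood theorem. Together with Minkowski's inequality at the exponent $\max(p,6)\ge6$, this gives $\|W_0\|_p\le C$. ∎

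## 6. Regularity: proof of Theorem 1(b) and (c)

Assume (H$_p$) and (S). Let $(y,u)$ be a weak solution, and put $A=\mathcal A(y)$ and $B=\mathcal B(y)$.

For $0<\eta<a_+-a_-$, monotonicity of $\beta$ gives a constant $C_\eta$ such that
$$\xi\ge-C_\eta\ \text{ on }\{z>a_-+\eta\},\qquad \xi\le C_\eta\ \text{ on }\{z<a_+-\eta\}.$$
Put $z^\eta=\max(z,a_-+\eta)$, so that $z\le z^\eta\le z+\eta$. By (3.4),

$$z^\eta(t)\le S(t-s)z^\eta(s)+\int_s^tS(t-t')\big(h^+(t')+C_\eta\big)\,dt'.\tag{6.1}$$

There is a symmetric lower bound for $\min(z,a_+-\eta)$. The sources and boundary fluxes in the equations for $\varphi$ and $\sigma$ are bounded. Together these facts give

$$\|y(t)-S(t-s)y(s)\|_\infty\le\eta+C'_\eta(t-s)^{1/2}+\Big\|\int_s^tS(t-t')|h(t')|\,dt'\Big\|_\infty.\tag{6.2}$$

**Lemma 8.** *If $p>2$, then $A$ satisfies (5.1), with $K(\eta)$ depending only on $\eta$ and the data.*

*Proof.* Define
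$$U_\sigma(t)=t\sup J+M_0\int_0^tS_\Gamma(t-s)1\,ds,\qquad U_z(t)=\int_0^tS(t-s)\big(h^+(s)+C_\eta\big)\,ds.$$
By Duhamel's formula and (6.1), the five functions
$$\varphi-tN\sup P,\qquad \sigma-U_\sigma,\qquad -U_\sigma,\qquad z^\eta-U_z,\qquad -U_z$$
satisfy the subcaloric inequality. The first three are bounded. If $\mathcal A$ does not depend on $z$, the last two are not needed and we replace them by zero.

Otherwise, (S) gives
$$h^+\le|w|+\psi_0+C+C|\nabla u|^{4/n}.$$
By Meyers' estimate and Section 3.3, $\nabla u$ is bounded in $L^\infty(L^{q_1})$, where $q_1=\min(p,q_0)>2$. Hence $h^+$ is bounded in $L^\infty(L^q)$ with $q=\min(2,nq_1/4)>n/2$. So $U_z$ is bounded.

Since $\mathcal A$ is Lipschitz, $\operatorname{osc}A$ is at most $C\eta$ plus $C$ times the sum of the oscillations of the five functions. Multiply these functions by $C$ and rename $\eta$. ∎

**Lemma 9.** *Suppose that, for some $a\in(0,1)$ and $R\ge1$,*

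$$\big\|S(s)|h(t)|\big\|_\infty\le Rs^{-a}\qquad(0<s\le T,\ \text{a.e. }t).\tag{6.3}$$

*Then $y\in C(\overline\Omega\times(0,T])$ and $u\in C([0,T];W_0^{1,p})$. Moreover, there are $c_0,c_1\in(0,1]$, independent of $R$, such that with*
$$\tau=c_1R^{-1/(1-a)}\le T,\qquad\rho(t)=c_0\sqrt{\min(t,\tau)},$$
*we have*

$$|A(x',t)-A(x,t)|\le\delta_p\quad\text{for }|x-x'|\le2\rho(t),\tag{6.4}$$

$$\|\nabla T_{A(t)}H\|_p\le C\|H\|_p+C\rho(t)^{-2\kappa}\|H\|_2.\tag{6.5}$$

*Here $C$ is also independent of $R$.*

*Proof.* By (6.2), for $0<s\le t$,
$$\|y(t)-S(s)y(t-s)\|_\infty\le\eta+C'_\eta s^{1/2}+CRs^{1-a}.$$
For fixed $s$, the function $S(s)y(t-s)$ is jointly continuous in $(x,t)$. Letting $s\to0$ and then $\eta\to0$ shows that $y$ is continuous for $t>0$.

Now take $s=\min(t,\tau)$. Choosing first $\eta$ and then $c_1$ makes the error above as small as we wish, independently of $R$. By (3.3), a small $c_0$ then gives (6.4).

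Apply Lemma 4 with $q=p$ and $r=\rho(t)$, take the $L^p$ norm in $x$, and use (3.1). This gives (6.5). Since $\rho^{-2\kappa}\in L^1(0,T)$, Section 3.3 gives $u\in C([0,T];W_0^{1,p})$. ∎

**Proof of (b).** For $p=2$ there is nothing to prove. Let $p>2$, and choose $\gamma>0$ with $m(\gamma+n/p)<2$. By Lemma 8, estimate (5.2) holds. For $r\le1$ and $x'\in\Omega_r(x)$,
$$[\nabla u(t)]_{x,r}\le2^{n/2}[\nabla u(t)]_{x',2r}\le Cr^{-\gamma}W(x').$$
Averaging in $x'$ gives $[\nabla u(t)]_{x,r}\le Cr^{-\gamma-n/p}$. Since $m\le2$,
$$r^{-n}\int_{\Omega_r(x)}|\nabla u(t)|^m\le Cr^{-m(\gamma+n/p)}.$$
Summing the upper bound in (3.2) over a grid of mesh comparable to $\sqrt s$ yields
$$\big\|S(s)|\nabla u(t)|^m\big\|_\infty\le Cs^{-m(\gamma+n/p)/2}.$$
The other terms in the bound for $|h|$ lie in $L^\infty(L^2)$. So (6.3) holds with some $a<1$, and Lemma 9 shows that the solution is regular. ∎

**Proof of (c).** Let the solution be regular, and put
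$$X=1+\|\nabla u\|_{L^\infty(L^p)},\qquad q=\min(2,p/m)>n/2,\qquad a=\frac n{2q}\in[\tfrac12,1).$$
Then $\|h(t)\|_q\le CX^m$. Hence Lemma 9 applies, with $\tau=cX^{-m/(1-a)}$. We must bound $X$ in terms of the data. For $p=2$ this is (3.8), so let $p>2$.

On $(0,\tau)$ we have $\rho(t)=c_0\sqrt t$. By (6.5) and (3.8),

$$\|\nabla u_t(t)\|_p\le C\big(1+\|\nabla u(t)\|_p+t^{-\kappa}\big).\tag{6.6}$$

Thus $\|\nabla u(t)\|_p\le C$ on $[0,\tau]$, with $C$ independent of $X$.

On $[\tau,T]$, estimate (6.4) lets us use Lemma 4 at the fixed radius $r=c_0\sqrt\tau$. We integrate in time before integrating in $x$:
$$[\nabla u(t)]_{p;x,r}\le[\nabla u(\tau)]_{p;x,r}+C\int_\tau^t[F-B\varepsilon(u)]_{p;x,2r}\,ds+C\int_0^T[\nabla u_t]_{x,2r}\,ds.$$
By Lemma 8 and Proposition 7, the last term is at most $Cr^{-\gamma}W(x)$, for any $\gamma>0$. Taking $L^p$ norms and using (3.1), we get
$$\|\nabla u(t)\|_p\le C_\gamma\tau^{-\gamma/2}+C\int_\tau^t\|\nabla u\|_p\,ds.$$
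Gronwall's lemma gives
$$X\le C_\gamma X^{\gamma m/(2(1-a))}.$$
Choose $\gamma=(1-a)/m$. Then $X\le CX^{1/2}$, so $X\le C$.

It follows that $\tau\ge c$, so $\rho(t)\ge c\sqrt t$ on $(0,T]$. Therefore (6.6) holds on all of $(0,T)$, which completes the proof. ∎

## 7. Existence: proof of Theorems 1(a) and 2

**Step 1: the scalar inclusion.** Let $h\in L^2(Q)$ be given. We use the theory of subdifferential flows [11, Prop. 2.17 and Thm. 3.6]. The Neumann problem
$$z_t-\Delta z+\xi=h,\qquad \xi\in\beta(z),\qquad z(0)=z_0$$
has a unique solution $z\in C([0,T];L^2)$ with $z\in H^1(s,T;L^2)\cap L^2(s,T;H^2)$ and $\xi\in L^2(s,T;L^2)$ for every $s>0$. The map $h\mapsto z$ is Lipschitz from $L^1(L^2)$ to $C([0,T];L^2)$.

Since $\beta$ has bounded domain, it is onto. Choose $\zeta_k\in\beta^{-1}(k)$ for $k\in\mathbb R$. Then $\zeta_k\to a_\pm$ as $k\to\pm\infty$. Testing with $z-\zeta_0$ gives

$$\|\nabla z\|_{L^2(Q)}^2\le|\Omega|+\|h\|_{L^1(Q)}.\tag{7.1}$$

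On $\{z<\zeta_k\}$ we have $\xi\le k$, and on $\{z>\zeta_k\}$ we have $\xi\ge k$. On $\{z=\zeta_k\}$ we have $z_t=\Delta z=0$ a.e., so $\xi=h$ there. Integrating (3.4) for $z-\zeta_k$ over $\Omega$ gives
$$\int_s^T\!\!\int_{\{z>\zeta_k\}}(\xi-h)\le|\Omega|(a_+-\zeta_k).$$
Add the symmetric estimate at level $-k$ and let $s\to0$. For $k\ge0$ we obtain

$$\int_Q(|\xi|-k)^+\le\int_Q(|h|-k)^++|\Omega|\big(a_+-\zeta_k+\zeta_{-k}-a_-\big).\tag{7.2}$$

In particular, $\xi\in L^1(Q)$ and Duhamel's formula holds.

Suppose $h$ ranges over a set bounded in $L^1(Q)$. Then $z$ is bounded in $L^2(H^1)$ and $z_t$ is bounded in $L^1((H^2)')$. Hence $z$ ranges over a precompact subset of $L^2(Q)$ [12, Cor. 4]. If the functions $h$ are uniformly integrable, so are the functions $\xi$, by (7.2).

**Step 2: continuity of the displacement.** Let $y_j\to y$ a.e., with values in $\mathcal K$, and let $u_j,u$ be the corresponding solutions of (3.7). Then
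$$\|\nabla(u_j-u)_t\|_2\le C\|\nabla(u_j-u)\|_2+C\big\||y_j-y|(|\nabla u|+|\nabla u_t|)\big\|_2.$$
The last term tends to zero in $L^2(0,T)$ by dominated convergence. By Gronwall's lemma, $u_j\to u$ in $H^1(H_0^1)$.

**Step 3: bounded sources.** Put $\Psi_j=\max(-j,\min(\Psi,j))$. Given $\bar y\in L^2(Q;\mathcal K)$, solve (3.7) with coefficients $\mathcal A(\bar y)$ and $\mathcal B(\bar y)$. Then solve
$$
\begin{aligned}
&\varphi_t-\Delta\varphi=P(\bar\sigma,\bar z)\bar\varphi(1-\varphi/N)-g(\bar\sigma,\bar z)\varphi,\\
&\sigma_t-\Delta\sigma+\frac{k_1(\bar\varphi,\bar z)\sigma}{k_2(\bar\varphi,\bar z)+\bar\sigma}=J(\bar\varphi,\bar z),\\
&z_t-\Delta z+\beta(z)\ni w-\pi(\bar z)-\Psi_j(x,\bar y,\varepsilon(u)),
\end{aligned}
$$
with the given initial and boundary conditions.

The first two problems are linear. Comparison gives $0\le\varphi\le N$ and $0\le\sigma\le M_0+t\sup J$. The energy estimate bounds $\varphi$ and $\sigma$ in $L^2(H^1)\cap H^1((H^1)')$, uniformly in $\bar y$ and $j$.

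Thus $\bar y\mapsto y$ maps the closed convex set $L^2(Q;\mathcal K)$ into a precompact subset of itself. It is continuous, by Steps 1 and 2, the linear energy estimates and dominated convergence. Schauder's theorem gives a weak solution $(y_j,u_j)$ of the problem with source $\Psi_j$. Denote its associated functions by $h_j$ and $\xi_j$.

**Step 4: removing the truncation.** In the setting of Theorem 2, (3.8) bounds $h_j$ in $L^1(Q)$.

In the setting of Theorem 1, each $h_j$ lies in $L^\infty(L^2)$, so $(y_j,u_j)$ is regular by Lemma 9. The functions $\Psi_j$ satisfy (H3) and (S) with the same constants as $\Psi$. Part (c) therefore bounds $\nabla u_j$ in $L^\infty(L^p)$, uniformly in $j$. Since $p>m$, the $h_j$ are again bounded in $L^1(Q)$.

In both cases, along a subsequence, $y_j\to y$ a.e. and weakly in $L^2(H^1)$. By Step 2, $u_j\to u$ in $H^1(H^1_0)$, and we may assume $\nabla u_j\to\nabla u$ a.e.

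The functions $|\nabla u_j|^m$ are uniformly integrable. For Theorem 2 this follows from strong $L^2$ convergence, and for Theorem 1 from $p>m$. By Vitali's theorem, $h_j\to h$ in $L^1(Q)$. By (7.2) and the Dunford–Pettis theorem, $\xi_j\rightharpoonup\xi$ in $L^1(Q)$ along a further subsequence.

For $b'\in\beta(b)$ we have $(\xi_j-b')(z_j-b)\ge0$. By Egorov's theorem, this inequality passes to the limit a.e. Using a countable dense subset of the graph of $\beta$ and maximality, we get $\xi\in\beta(z)$ a.e.

The variational equations pass to the limit. So does Duhamel's formula for $z$, which gives $z\in C([0,T];L^1)$. Since $z$ is bounded, $z\in C([0,T];L^2)$. Thus $(y,u)$ is a weak solution, and it is regular in the setting of Theorem 1. ∎

## 8. Stability: proof of Theorem 1(d)

Let $(y_1,u_1)$ and $(y_2,u_2)$ be regular solutions. The function
$$d(t)=\|\hat y(t)\|_\infty+\|\nabla\hat u(t)\|_p$$
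is bounded. We have $\hat u_t=T_{\mathcal A(y_1)}H$, where
$$H=\hat F-\mathcal B(y_1)\varepsilon(\hat u)-\big(\mathcal B(y_1)-\mathcal B(y_2)\big)\varepsilon(u_2)-\big(\mathcal A(y_1)-\mathcal A(y_2)\big)\varepsilon(\partial_tu_2).$$
By (3.8), $\|H\|_2\le C(D+d)$. By part (c), $\|H\|_p\le Ct^{-\kappa}(D+d)$. Since $\rho(t)\ge c\sqrt t$, estimate (6.5) gives

$$\|\nabla\hat u_t(t)\|_p\le Ct^{-\kappa}\big(D+d(t)\big).\tag{8.1}$$

Let $q$ and $a$ be as in the proof of (c). By (L) and Hölder's inequality, $\|\hat h\|_q\le C(D+d)$. By (3.4) and the monotonicity of $\beta$,
$$|\hat z(t)|\le S(t)|\hat z_0|+\int_0^tS(t-s)|\hat h(s)|\,ds.$$

For $\hat\varphi$ and $\hat\sigma$ we use Duhamel's formula. The reaction terms are Lipschitz on $\mathcal K$, and the trace of $\hat\sigma(s)$ is bounded by $d(s)$ for a.e. $s$. Since $a\ge\frac12$, these estimates and (8.1) give
$$d(t)\le CDt^{-n/2p}+C\int_0^t\big[(t-s)^{-a}+s^{-\kappa}\big]d(s)\,ds.$$

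Recall that $\kappa+\frac n{2p}=\frac n4<1$. Choose $b>1$ with $b\max(a,n/4)<1$, and let $b'$ be its conjugate exponent. For $L>0$, Hölder's inequality gives
$$t^{n/2p}\int_0^t\big[(t-s)^{-a}+s^{-\kappa}\big]s^{-n/2p}e^{-L(t-s)}\,ds\le C\big(t^{1/b-a}+t^{1/b-\kappa}\big)L^{-1/b'}\le CL^{-1/b'}.$$
Hence the finite quantity $d_L=\sup_t t^{n/2p}e^{-Lt}d(t)$ satisfies
$$d_L\le CD+CL^{-1/b'}d_L.$$
Taking $L$ large gives $d(t)\le CDt^{-n/2p}$. Then (8.1) gives $\|\nabla\hat u_t\|_p\le CDt^{-n/4}$, and integration gives $\|\nabla\hat u\|_p\le CD$. Uniqueness is the case $D=0$. ∎

## 9. Proof of Corollary 3

(i) Since $p\ge2m$, we have $h\in L^\infty(L^2)$. By (3.4), $z$ coincides with the solution in Step 1 of Section 7 for this $h$. The initial energy is finite, so the regularity stated there extends to $s=0$, and $z\in L^\infty(H^1)$ [11, Thm. 3.6]. The assertion for $\varphi$ is linear $L^2$ theory.

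(ii) By Theorem 1, $\nabla u\in L^\infty(L^6)$, so $h\in L^\infty(L^2)$. The source in the equation for $\varphi$ lies in $L^2(H^1)$. Linear theory therefore gives $\varphi\in H^1(H^1)\cap L^\infty(H^2)$.

For two states whose strains are bounded in $L^6$, (L) and Hölder's inequality give
$$\int_\Omega|\hat\Psi||\hat z|\le C\big(\|\hat\varphi\|_3^2+\|\hat z\|_3^2+\|\nabla\hat u\|_2^2\big).$$
Test the difference of the damage equations with $\hat z$, and use $\|v\|_3^2\le\eta\|\nabla v\|_2^2+C_\eta\|v\|_2^2$. This gives

$$\frac d{dt}\|\hat z\|_2^2+\|\nabla\hat z\|_2^2\le C\big(\|\hat z\|_2^2+\|\hat\varphi\|_3^2+\|\nabla\hat u\|_2^2+\|\hat w\|_2^2\big).\tag{9.1}$$

The datum $z_0$ is a stationary solution of the scalar inclusion with right-hand side $-\Delta z_0+\beta^0(z_0)\in L^2$. The $L^2$ contraction estimate thus gives $\|z(s)-z_0\|_2\le Cs$.

Apply (9.1) to the solution and its time translate by $s$. The time integrals of the last three terms are $O(s^2)$. Hence $z\in W^{1,\infty}(L^2)\cap H^1(H^1)$. It follows that $-\Delta z+\xi\in L^\infty(L^2)$. The standard inequality $\int_\Omega\xi\,\Delta z\le0$ then gives $z\in L^\infty(H^2)$ and $\xi\in L^\infty(L^2)$.

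The coefficients $A(t)$ and $B(t)$ are now bounded in $W^{1,6}\subset C^{1/2}$. If $v\in H_0^1$ and $\operatorname{div}(A(t)\varepsilon(v))\in L^2$, Lemma 4 gives $\nabla v\in L^6$. So $|\nabla A||\nabla v|\in L^2$, and the usual difference quotient argument gives an $H^2$ estimate, uniformly in $t$. Also, $v\mapsto\operatorname{div}(B(t)\varepsilon(v))$ is uniformly bounded from $H^2$ to $L^2$. Thus (3.7) is a linear ODE with bounded coefficients in $H^2\cap H^1_0$, and $u\in W^{1,\infty}(H^2)$.

Finally, for two such solutions the bounds on $\nabla u$ and $\nabla u_t$ in $L^\infty(L^6)$ give
$$\|\nabla\hat u_t\|_2\le C\big(\|\hat f\|_2+\|\nabla\hat u\|_2+\|\hat\varphi\|_3+\|\hat z\|_3\big).$$
Testing the first two difference equations with $\hat\varphi$ and $\hat\sigma$ gives
$$\frac d{dt}\big(\|\hat\varphi\|_2^2+\|\hat\sigma\|_2^2\big)+\|\nabla\hat\varphi\|_2^2+\|\nabla\hat\sigma\|_2^2\le C\big(\|\hat y\|_2^2+\|\hat\sigma_\Gamma\|_{L^2(\Gamma)}^2\big).$$
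Combine these two estimates with (9.1) and absorb the $L^3$ norms as before. Gronwall's lemma for $\|\hat y\|_2^2+\|\nabla\hat u\|_2^2$ gives the stability estimate. ∎

## References

1. G. Cavalleri, P. Colli, A. Miranville, E. Rocca, *On a brain tumor growth model with lactate metabolism, viscoelastic effects, and tissue damage*, arXiv:2502.02126.
2. G. Cavalleri, A. Miranville, *Optimal control on a brain tumor growth model with lactate metabolism, viscoelastic effects, and tissue damage*, arXiv:2503.17049.
3. G. Cavalleri, *A phase field model of Cahn–Hilliard type for tumour growth with mechanical effects and damage*, arXiv:2409.14817.
4. M. H. Farshbaf-Shaker, C. Heinemann, *A phase field approach for optimal boundary control of damage processes in two-dimensional viscoelastic media*, arXiv:1502.02952.
5. R. Lasarzik, E. Rocca, R. Rossi, *Existence and weak-strong uniqueness for damage systems in viscoelasticity*, arXiv:2409.00528.
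6. J. Cheeger, A. Naber, *Quantitative stratification and the regularity of harmonic maps and minimal currents*, Comm. Pure Appl. Math. 66 (2013).
7. P. Gyrya, L. Saloff-Coste, *Neumann and Dirichlet heat kernels in inner uniform domains*, Astérisque 336 (2011).
8. C. B. Morrey, *Multiple Integrals in the Calculus of Variations*, Springer, 1966.
9. G. Dolzmann, S. Müller, *Estimates for Green's matrices of elliptic systems by $L^p$ theory*, Manuscripta Math. 88 (1995).
10. R. Herzog, C. Meyer, G. Wachsmuth, *Integrability of displacement and stresses in linear and nonlinear elasticity with mixed boundary conditions*, J. Math. Anal. Appl. 382 (2011).
11. H. Brezis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, 1973.
12. J. Simon, *Compact sets in the space $L^p(0,T;B)$*, Ann. Mat. Pura Appl. 146 (1987).
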